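\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\setenumerate[1]{label=\normalfont(\alph*)}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Tors}{Tors}
\DeclareMathOperator{\HH}{HH}
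\DeclareMathOperator{\rk}{rk}

\title[Exceptional collections on unnodal Dolgachev surfaces]
{Exceptional collections of maximal length on unnodal Dolgachev surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a minimal projective surface of Kodaira dimension one with $p_g=q=0$. Vial showed that $X$ can carry an exceptional collection of maximal length only if its multiple fibers have multiplicities $(2,3)$, $(2,4)$, $(3,3)$ or $(2,2,2)$. We prove the converse for every $X$ without $(-2)$-curves. The orthogonal complement of the collection is a phantom category in the first case and a quasi-phantom category in the other three. This extends the theorem of Cho and Lee on general surfaces of type $(2,3)$. The proof uses neither degenerations nor computer calculations.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

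\section{Introduction}

An exceptional collection on a surface with $p_g=q=0$ has \emph{maximal length} if its length is the rank of the numerical Grothendieck group. Such a collection need not be full. Its orthogonal complement has no Hochschild homology. A nonzero complement is called a \emph{quasi-phantom} if its Grothendieck group is finite, and a \emph{phantom} if that group vanishes. Examples were first found on surfaces of general type \cite{BBS,BBKS}, and later on rational surfaces \cite{Krah}.

For minimal surfaces of Kodaira dimension one, the maximal length is $12$. Vial \cite[Theorem~3.10]{Vial} proved that a \emph{numerically} exceptional collection of this length exists exactly when the multiplicities of the multiple fibers are
\begin{equation}\label{eq:types}
(2,3),\qquad (2,4),\qquad (3,3),\qquad\text{or}\qquad (2,2,2).
\end{equation}
Cho and Lee \cite{CL} found twelve line bundles forming an exceptional collection, with a phantom complement, on general surfaces of type $(2,3)$. They use a $\mathbb Q$-Gorenstein degeneration, semicontinuity and a computer calculation, so their theorem does not decide whether a given surface has such a collection. Karzhemanov and Katzarkov \cite{KK} treated special surfaces of type $(2,3)$ with four fibers of type $I_3$. Tevelev and Urz\'ua \cite{TU} constructed collections of length $10$ for arbitrary pairs of coprime multiplicities. To our knowledge, no collection of length $12$ was known on any surface of the last three types in \eqref{eq:types}.

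We realize all four types, and we replace generality by the condition that the surface has no $(-2)$-curve. The difficulty is that a group $\Hom(B,A)$ with $\chi(B,A)=0$ can jump as the surface moves. We get around this by using several exceptional bundles with the same numerical class, and showing that few of them can jump at once. These bundles differ by torsion line bundles or by elementary modifications along a multiple fiber. The description of stable bundles on elliptic surfaces by multisections and elementary modifications is taken from Friedman \cite{Friedman} and Friedman, Morgan and Witten \cite{FMW}.

\subsection*{Notations and Conventions}
We work over $\C$. Linear and numerical equivalence are written $\sim$ and $\equiv$, and divisors are identified with their line bundles. The torsion subgroup of $\Pic X$ is $\Tors X$. The \emph{numerical class} of a sheaf consists of its rank, its first Chern class in $\Num X$, and its Euler characteristic. Bundles are counted up to isomorphism.

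As in \cite{Vial}, we do not require Dolgachev surfaces to be simply connected.

\begin{definition}
A \emph{Dolgachev surface of type $(m_1,\ldots,m_k)$} is a minimal smooth projective surface $X$ of Kodaira dimension one with $p_g=q=0$, whose elliptic fibration $f\colon X\to\PP^1$ has multiple fibers $m_1D_1,\ldots,m_kD_k$. It is \emph{unnodal} if it contains no smooth rational curve of self-intersection $-2$, or equivalently, if all fibers of $f$ are irreducible.
\end{definition}

We write $K=K_X$, $F$ for a general fiber, and $X_\eta$ for the generic fiber, a curve over $\C(\PP^1)$. A \emph{reduced fiber} is the support of a fiber. We recall from \cite[Chapters~III and~V]{BHPV} that
\[
K\sim -F+\textstyle\sum_i(m_i-1)D_i,
\]
and that $\OO_{D_i}(D_i)$ has order $m_i$. If $X$ is unnodal, each $D_i$ is a smooth elliptic curve or a rational curve with one node.

\subsection*{Synopsis of the paper}
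In Section~\ref{sec:lattice} we prove the inequality $\chi(A,A)\le1$ for certain sheaves which are stable on $X_\eta$, and call the sheaves attaining it \emph{extremal}. Section~\ref{sec:two} treats extremal bundles of rank two. We show that a jump of $\Hom(B,A)$ determines the bundles involved, and that most numerical classes contain three or four exceptional bundles. In Section~\ref{sec:three} we construct exceptional bundles of rank three on surfaces of type $(2,3)$, four in each of three numerical classes. They come from $(-1)$-curves on an auxiliary rational surface. In Section~\ref{sec:collection}, a counting argument selects one bundle from each of twelve classes and gives the main theorem.

\begin{theorem}[$=$ Theorem~\ref{thm:collection} and Corollary~\ref{cor:phantom}]\label{thm:main}
An unnodal Dolgachev surface $X$ has an exceptional collection of maximal length if and only if its type is listed in \eqref{eq:types}. In that case there is a semiorthogonal decomposition
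\[
\Db(X)=\langle\mathcal A,\ A_1,A_2,A_3,B_1,\ A_4,A_5,A_6,B_2,\ A_7,A_8,A_9,B_3\rangle,
\]
where the $A_i$ and $B_j$ are exceptional vector bundles, $\mathcal A\ne0$, and $\HH_\bullet(\mathcal A)=0$. The ranks and the Grothendieck group are as follows.
\[
\begin{array}{c|cccc}
\text{type}&(2,3)&(2,4)&(3,3)&(2,2,2)\\ \hline
\rk A_i&2&2&1&1\\
\rk B_j&3&1&1&1\\
K_0(\mathcal A)&0&\Z/2&\Z/3&(\Z/2)^2
\end{array}
\]
\end{theorem}

The ``only if'' part is Vial's theorem. The multiple fibers may lie anywhere and may have singular support. We do not know whether the theorem holds for all surfaces containing $(-2)$-curves.

\section{The N\'eron--Severi lattice and extremal bundles}\label{sec:lattice}

From now on, $X$ is an unnodal Dolgachev surface of one of the types \eqref{eq:types}.

\subsection{The lattice}
The canonical bundle formula gives $F\equiv\lambda K$ with $\lambda=6,4,3,2$ respectively. Hence every nonzero effective vertical divisor is numerically $nK$ for a positive integer $n$. If $0\ne\theta\in\Tors X$, then $K-\theta$ is effective by Riemann--Roch. So $R\mapsto K-R$ is a bijection from the reduced fibers $R\equiv K$ to the nonzero torsion classes. It follows that $\Tors X$ is $0$, $\Z/2$, $\Z/3$, $(\Z/2)^2$ respectively.

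The lattice $\Num X$ is unimodular of signature $(1,9)$, and for our four types $K$ is primitive in it \cite[Theorems~3.1 and~3.10]{Vial}. Fix a class $e$ with $e\cdot K=1$, and let $\Lambda$ be the orthogonal complement of the unimodular sublattice $\Z e\oplus\Z K$. With the form $\langle v,w\rangle=-v\cdot w$, it is even, unimodular and positive definite of rank $8$. Thus $\Lambda\simeq E_8$. We call $v,w\in\Lambda$ \emph{adjacent} if $|v-w|^2=2$.

For a sheaf $A$, or a class in $K_0(X)$, let $r(A)$ be the rank, let $d(A)=c_1(A)\cdot K$ be the \emph{degree}, and let $v(A)\in\Lambda$ be the orthogonal projection of $c_1(A)$. Serre duality and Riemann--Roch give
\begin{gather}
\chi(B,A\otimes K)=\chi(A,B)=\chi(B,A)+r(B)d(A)-r(A)d(B),\label{eq:skew}\\
\chi(A,A)=r^2+(r-1)c_1(A)^2-2r\,c_2(A),\qquad r=r(A),\label{eq:self}\\
\chi(x,y)=\langle v(x),v(y)\rangle\qquad\text{if $x,y$ have rank and degree zero}.\label{eq:zero}
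\end{gather}
In particular, if $A$ and $A'$ have the same rank and degree, then
\begin{equation}\label{eq:same}
\chi(A,A)+\chi(A',A')-2\chi(A,A')=|v(A)-v(A')|^2.
\end{equation}
For a torsion sheaf $T$ with $c_1(T)\equiv nK$ we have
\begin{equation}\label{eq:torsion}
\chi(T,T)=0,\qquad\chi(A,T)=\chi(T,A)=r(A)\chi(T)-n\,d(A).
\end{equation}

\subsection{Extremal bundles}
A torsion-free sheaf $A$ is \emph{generically stable} if its restriction $A_\eta$ is stable on $X_\eta$ over the field $\C(\PP^1)$. The usual degree of $A_\eta$ is $\lambda d(A)$. Every coherent sheaf on $X_\eta$ extends to $X$, so we may measure degrees on $X_\eta$ by the integer $d$. Since $X$ is unnodal, $v(A)$ depends only on $A_\eta$.

Let $A$ be generically stable of rank $r$, and let $V$ be a vertical divisor. A nonzero map $A\to A(V)$ is invertible on $X_\eta$. Therefore the homogeneous polynomial map $\det\colon\Hom(A,A(V))\to H^0(rV)$ vanishes only at the origin, and
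\begin{equation}\label{eq:det}
\dim\Hom(A,A(V))\le h^0(rV).
\end{equation}

\begin{lemma}\label{lem:bogomolov}
Let $A$ be generically stable, with coprime rank $r$ and degree $d$. Assume $h^0(rK)\le1$. Then $\chi(A,A)$ is odd and at most $1$. If $\chi(A,A)=1$, then
\begin{enumerate}
\item $A$ is locally free, and is semistable on every reduced fiber;
\item $A$ is exceptional if and only if $\Hom(A,A\otimes K)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:det} and Serre duality, $A$ is simple and $\dim\Ext^2(A,A)\le1$. So $\chi(A,A)\le2$. Since $c_1(A)^2$ and $d$ have the same parity, \eqref{eq:self} shows that $\chi(A,A)$ is odd. This proves the inequality and (b).

Suppose $\chi(A,A)=1$. Passing to the double dual increases $\chi(A,A)$ by $2r$ times the length of $A^{\vee\vee}/A$, so $A$ is locally free. Let $R$ be a reduced fiber and $T$ a torsion-free quotient of $A|_R$. The kernel $A'$ of $A\to T$ is generically stable, and $\chi(A',A')=1-2\chi(A,T)$. Hence $\chi(A,T)\ge0$. By \eqref{eq:torsion}, this says that the slope of $T$ is at least that of $A|_R$.
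\end{proof}

\begin{definition}
A sheaf as in Lemma~\ref{lem:bogomolov} with $\chi(A,A)=1$ is an \emph{extremal bundle}.
\end{definition}

Every line bundle is extremal and exceptional.

\begin{lemma}\label{lem:adjacent}
Let $A,A'$ be extremal bundles of the same rank and degree with $v(A)\ne v(A')$. Then $\Hom(A,A'(V))=0$ for every vertical divisor $V$. If $v(A)$ and $v(A')$ are adjacent, then $\Ext^\bullet(A,A')=0$, and $\Hom(A|_R,A'|_R)=0$ for every reduced fiber $R$.
\end{lemma}

\begin{proof}
The stable bundles $A_\eta$ and $A'_\eta$ have the same slope and are not isomorphic. This gives the first claim, and also $\Ext^2(A,A')=0$. In the adjacent case $\chi(A,A')=0$ by \eqref{eq:same}, so $\Ext^1(A,A')=0$. The torsion sheaf $R^1f_*(A^\vee\otimes A')$ then has no sections, so it vanishes. Thus $(A^\vee\otimes A')|_R$ has $h^1=0$. It has $\chi=0$, hence $h^0=0$.
\end{proof}

\begin{definition}\label{def:linked}
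Let $B,A$ be extremal bundles with $r(B)d(A)-r(A)d(B)=1$. By \eqref{eq:skew}, there is a unique integer $n$ with $\chi(B,A\otimes K^n)=0$. We say that $B$ and $A$ are \emph{linked} if $\Hom(B,A\otimes K^n)\ne0$.
\end{definition}

Twisting either bundle by $K$ does not affect this property. The slope of $A_\eta$ is larger than that of $B_\eta$, so $\Ext^2(B,A\otimes K^n)=0$. Therefore
\begin{equation}\label{eq:homext}
\dim\Ext^1(B,A\otimes K^n)=\dim\Hom(B,A\otimes K^n),
\end{equation}
and $\Ext^\bullet(B,A\otimes K^n)=0$ unless $B$ and $A$ are linked.

\subsection{Curves of degree one}
Two line bundles of degrees $0$ and $1$ are linked when a certain divisor class $E$ with $E^2=-1$ and $K\cdot E=1$ is effective. We need two facts about such classes.

\begin{lemma}\label{lem:curves}
Let $E\in\Num X$ satisfy $E^2=-1$ and $K\cdot E=1$. If $E$ contains an effective divisor, then one of the following holds.
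\begin{enumerate}
\item It contains exactly one, which is an integral curve of arithmetic genus one.
\item $E\equiv C+K$ for a smooth rational curve $C$. The effective divisors in $E$ are the divisors $C+R$, where $R\equiv K$ is a reduced fiber. There are $|\Tors X|-1$ of them.
\end{enumerate}
In particular, for types $(2,3)$ and $(2,4)$, the class $E$ contains at most one effective divisor.
\end{lemma}

\begin{proof}
An effective divisor in $E$ has the form $C+V$, where $C$ is an integral curve with $K\cdot C=1$ and $V\equiv nK$ is effective and vertical. We have $C^2=-1-2n$, so adjunction gives $n\in\{0,1\}$ and $p_a(C)=1-n$. If $C'+V'$ is another such divisor, then $C\cdot C'=-1-n-n'<0$. Hence $C'=C$.
\end{proof}

We call $E$ \emph{elliptic} in case (a) and \emph{rational} in case (b). The next proof follows the usual proof of Noether's inequality.

\begin{lemma}\label{lem:five}
There are no five pairwise disjoint integral curves $E_1,\ldots,E_5$ on $X$ with $E_i^2=-1$ and $K\cdot E_i=1$.
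\end{lemma}

\begin{proof}
Otherwise put $N=K+\sum E_i$. It is trivial on each $E_i$ by adjunction. So $N$ is nef, and $N^2=N\cdot K=5$. Since $H^0(K)=H^1(K)=0$, restriction gives $H^0(N)\simeq\bigoplus H^0(\OO_{E_i})=\C^5$. The moving part $M$ of $|N|$ therefore satisfies $M\cdot E_i=0$, $M^2\le5$ and $M\cdot K\le5$. Consider the image of $X$ in $\PP^4$.

If the image is a curve, then $q=0$ gives $M\sim aP$, where $P$ moves in a pencil without fixed components and $a\ge4$. Hence $P^2=0$ and $P\cdot K\le1$. By parity $P\cdot K=0$, so $P$ is vertical. This contradicts $P\cdot E_1=0$.

If the image is a surface, its degree is at least $3$, so the map is birational. Resolve its base points, and let $C$ be a general member of the resulting free system. Then $C^2\ge3$, and $C$ is birational to a nondegenerate curve of degree at most $5$ in $\PP^3$. By Castelnuovo's bound, $g(C)\le2$. So the nef curve $C$ has negative canonical degree, which is impossible in Kodaira dimension one.
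\end{proof}

\section{Exceptional vector bundles of rank two}\label{sec:two}

In this section $X$ has type $(2,3)$ or $(2,4)$. Let $mD$ be the multiple fiber with $D\equiv2K$, and let $D'$ be the support of the other multiple fiber. The canonical bundle formula gives the following.
\[
\begin{array}{c|c|c|l}
\text{type}&m&D'&\text{relations}\\ \hline
(2,3)&3&D'\equiv3K&K\sim D'-D,\quad 2K\sim D,\quad 3K\sim D'\\
(2,4)&2&D'\equiv K&K\sim D-D',\quad 2K\sim 2D'
\end{array}
\]
For type $(2,4)$, let $\epsilon=K-D'$ be the nonzero torsion class. For both types, the line bundle $\tau=K|_D\simeq\OO_D(-D)$ has order $m$. Lemma~\ref{lem:bogomolov} applies in rank two, and for type $(2,3)$ also in rank three. From now on, \emph{extremal bundles of rank two or three are understood to have degree one}.

\subsection{Linked pairs}

\begin{lemma}\label{lem:maps}
Let $A$ be extremal of rank two. Let $B$ be a line bundle of degree zero or, for type $(2,3)$, an extremal bundle of rank three. If $\psi\colon B\to A$ is nonzero, then $\chi(B,A)\ge0$. Suppose that equality holds.
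\begin{enumerate}
\item If $B$ is a line bundle, the cokernel of $\psi$ is a line bundle.
\item If $B$ has rank three, $\psi$ is surjective and its kernel is a line bundle of degree zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B$ be a line bundle, and let $B(V)$ be its saturation in $A$. Generic stability forces the effective divisor $V$ to be vertical, say $V\equiv nK$. The quotient $Q=A/B(V)$ has some colength $\ell$ in a line bundle. By \eqref{eq:self} and \eqref{eq:skew},
\[
1-2\ell=\chi(Q,Q)=1-2\chi(B(V),A).
\]
Hence $\chi(B,A)=\ell+n$, and the claims follow.

Let $B$ have rank three, and let $L$, $I$, $T$ be the kernel, image and cokernel of $\psi$. The slope of $I_\eta$ lies between $1/3$ and $1/2$, which forces $I_\eta=A_\eta$. So $L$ is a line bundle of degree zero, and $c_1(T)\equiv nK$ with $n\ge0$. Put $s=\chi(A,T)=2\chi(T)-n$. From $[I]=[A]-[T]=[B]-[L]$ we get
\[
\chi(I,I)=1-2s=1-2\chi(L,B).
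\]
Thus $\chi(L,B)=s$, and $s\ge0$ by Lemma~\ref{lem:bogomolov}. Now
\[
\chi(B,A)=\chi(B,B)-\chi(B,L)+\chi(B,T)=-s+3\chi(T)-n=\chi(T)=\tfrac12(s+n).
\]
This is nonnegative. If it vanishes, then $n=\chi(T)=0$, so $T=0$.
\end{proof}

\begin{proposition}\label{prop:unique}\leavevmode
\begin{enumerate}
\item Let $B$ be a line bundle of degree zero. Each numerical class contains at most one extremal bundle of rank two linked to $B$.
\item Let $X$ have type $(2,3)$, and fix numerical classes of ranks three and two. There is at most one linked pair $(B,A)$ of extremal bundles in these classes.
\end{enumerate}
\end{proposition}

\begin{proof}
After twisting by a power of $K$, we may assume $\chi(B,A)=0$.

(a) If $A$ is linked to $B$, Lemma~\ref{lem:maps} gives an extension
\[
0\to B\to A\to L'\to0
\]
with $L'$ a line bundle. It does not split, since $A$ is generically stable. From $\chi(B,L')=-1$ we see that $E=K+L'-B$ satisfies $E^2=-1$ and $K\cdot E=1$. Hence $\chi(E)=h^2(E)=0$, and
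\[
0<\dim\Ext^1(L',B)=h^1(E)=h^0(E).
\]
The numerical class of $E$ is fixed. By Lemma~\ref{lem:curves}, the line bundle $E$ is uniquely determined and $h^0(E)=1$. So $L'$ and $A$ are uniquely determined.

We also note that $\dim\Hom(B,A)=1$. Indeed, every nonzero map $B\to A$ is nowhere vanishing, so two independent maps would give $A\simeq B^{\oplus2}$.

(b) A linked pair gives a nonsplit extension $0\to L\to B\to A\to0$. The line bundle $L$ is determined by the two numerical classes, because $\Tors X=0$. We have
\[
\chi(L,A\otimes K)=\chi(A,L)=\chi(A,B)-1=0,
\]
and $\Ext^1(L,A\otimes K)=\Ext^1(A,L)^*\ne0$. By \eqref{eq:homext}, $A$ is linked to $L$. Part (a) now determines $A$ and shows that $\dim\Ext^1(A,L)=1$. This determines $B$.
\end{proof}

\subsection{Construction of the bundles}

\begin{proposition}\label{prop:exist}
For every $v\in\Lambda$ there is an extremal bundle $A$ of rank two with $v(A)=v$.
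\end{proposition}

\begin{proof}
Choose a line bundle $H$ of degree one with $v(H)=v$. After adding a multiple of $K$, we have $H^2=3$, so $\chi(H)=2$ and $h^2(H)=0$. We first find a sheaf $Q$ with $H^1(Q)\ne0$ of one of the following forms:
\begin{itemize}
\item $Q=\mathcal I_p\otimes H$, where the point $p$ lies on no reduced fiber $R\equiv K$;
\item $Q=H(-2D')$, where $X$ has type $(2,4)$.
\end{itemize}
Note that $H^1(\mathcal I_p\otimes H)\ne0$ as soon as two distinct members of $|H|$ pass through $p$. Since $H^2>0$, such a point exists. This settles type $(2,3)$.

For type $(2,4)$, suppose $H^1(H-2D')=0$. Then $H-2D'$ has no cohomology. Restricting to $D'$, we find $H^1(H-D')=0$, and then divisors $C\in|H-D'|$ and $C'\in|H|$ not containing $D'$. Each meets $D'$ in one smooth point. The two points differ, since $\OO_{D'}(D')$ is nontrivial. As $C\cdot C'=2$, there is a point $p\in C\cap C'$ outside $D'$. It lies on the members $C+D'$ and $C'$ of $|H|$, as required.

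By Serre duality there is a nonsplit extension
\[
0\to K\to A\to Q\to0.
\]
The pair $(c_1(A)^2,c_2(A))$ is $(5,2)$ or $(1,1)$, so $\chi(A,A)=1$. A destabilizing subbundle of $A_\eta$ would map isomorphically onto $Q_\eta$. It remains to show that the extension does not split on $X_\eta$.

A splitting on $X_\eta$ gives a map $A\to K(V)$ extending the inclusion $K\subset K(V)$, for some effective vertical divisor $V$. The induced map $Q\to K(V)/K$ is nonzero, because the extension does not split on $X$. The target is filtered by line bundles of degree zero on reduced fibers. So $Q$ has a nonzero map to such a line bundle, on some reduced fiber $R$. This map factors through the image of $Q$ in $H|_R$. By the choice of $Q$, or directly if $Q$ is invertible, $Q|_R$ modulo torsion has rank one and $\chi\ge1$. It therefore cannot embed in a line bundle with $\chi=0$, a contradiction. (For $Q=H(-2D')$, read $Q|_R$ in place of the image in $H|_R$.)
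\end{proof}

\begin{lemma}\label{lem:criterion}
An extremal bundle $A$ of rank two is exceptional if and only if $\Hom(A|_D,A|_D\otimes\tau)=0$.
\end{lemma}

\begin{proof}
Put $\mathcal E=A^\vee\otimes A$. By \eqref{eq:det}, $H^0(\mathcal E(K-D))=0$. So we have an exact sequence
\begin{equation}\label{eq:restrict}
0\to\Hom(A,A\otimes K)\to\Hom(A|_D,A|_D\otimes\tau)\to H^1(\mathcal E(K-D)).
\end{equation}
It suffices to show that the last group vanishes when $A$ is exceptional. By Serre duality and Riemann--Roch, its dimension is $h^1(\mathcal E(D))=h^0(\mathcal E(D))-1$.

Let $\psi\colon A\to A(D)$. The bundle $A|_{D'}$ is semistable of odd degree, hence stable and simple. After subtracting a multiple of the natural inclusion, we may assume that $\psi$ vanishes on $D'$. It then defines a map $A\to A(D-D')=A\otimes K^{\pm1}$, which is zero by exceptionality or by \eqref{eq:det}. Thus $h^0(\mathcal E(D))=1$.
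\end{proof}

The bundle $A|_D$ is semistable of rank two with $\chi=2$. The wedge product of two independent sections has a zero $x$, so some nonzero section vanishes at $x$. It gives an embedding of $\mathfrak m_x^\vee$, which has $\chi=1$. By semistability we obtain an exact sequence
\begin{equation}\label{eq:factors}
0\to N_1\to A|_D\to N_2\to0,
\end{equation}
whose \emph{factors} $N_1,N_2$ are torsion-free of rank one with $\chi=1$. If one factor is invertible, the sequence splits locally, because $D$ is Gorenstein. The other factor is then invertible too. Otherwise $D$ has a node and $N_1\simeq N_2\simeq\nu_*\OO_{\PP^1}$, where $\nu$ is the normalization.

Choose one vector $v$ in each coset of $2\Lambda$, and an extremal bundle $A_v$ with $v(A_v)=v$. For $u\in\Lambda$, let $A_{v+2u}$ be a twist of $A_v$ by a line bundle of class $u$.

\begin{definition}
Let $v\in\Lambda$, and let $N_1,N_2$ be the factors of $A_v|_D$. We call $v$ \emph{singular} if the factors are not invertible. If they are invertible, we call $v$ \emph{special} when $N_1\otimes N_2^{-1}$ is a power of $\tau$, and \emph{ordinary} otherwise.
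\end{definition}

By construction, these properties depend only on $v$ modulo $2\Lambda$.

\begin{proposition}\label{prop:choices}\leavevmode
\begin{enumerate}
\item If $v$ is ordinary, the numerical class of $A_v$ contains at least three exceptional extremal bundles for type $(2,3)$, and at least four for type $(2,4)$.
\item If $v$ is special, this class contains an exceptional extremal bundle. It also contains a nonexceptional one whose restriction to $D$ is $N\oplus N\tau$ for a line bundle $N$.
\item If $v$ is singular, $A_v$ is not exceptional. No two singular vectors are adjacent.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $A=A_v$ and $A'=\ker(A\to N_2)\otimes K$. We have $\chi(A,N_2)=0$ and $D\equiv2K$, so $A'$ is extremal with the same numerical class as $A$. The restriction of the kernel to $D$ is an extension of $N_1$ by $N_2(-D)$. Hence the factors of $A'|_D$ are $N_1\tau$ and $N_2\tau^2$. If the factors in \eqref{eq:factors} are nonisomorphic line bundles, the sequence splits, and we may also interchange them.

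(a) We obtain bundles with factors $\{N_1,N_2\}$, $\{N_1\tau,N_2\tau^2\}$ and $\{N_1\tau^2,N_2\tau\}$. For type $(2,4)$ we also have $A\otimes\epsilon$, with factors $\{N_1\tau,N_2\tau\}$. These unordered pairs are distinct, and all the bundles are exceptional by Lemma~\ref{lem:criterion}.

(b) Since $m\le3$, we may assume $N_1\simeq N_2$ or $N_1\simeq N_2\tau$. Then one of $A|_D$, $A'|_D$ has isomorphic factors, and the other has the form $N\oplus N\tau$. Apply Lemma~\ref{lem:criterion}.

(c) The sheaf $\nu_*\OO_{\PP^1}$ is both a subsheaf and a quotient of $A_v|_D$, and is invariant under $\otimes\,\tau$. Apply Lemmas~\ref{lem:criterion} and~\ref{lem:adjacent}.
\end{proof}

\subsection{Most vectors are ordinary}

\begin{proposition}\label{prop:translate}
Given $v_1,\ldots,v_9\in\Lambda$, there is $u\in\Lambda$ such that none of the vectors $v_i+u$ is singular and at most $m-1$ of them are special.
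\end{proposition}

\begin{proof}
Let $n_1$ and $n_2$ be the numbers of special and singular elements of $\Lambda/2\Lambda$.

\step{1}
Let $\mathfrak q(x)=|x|^2/2\bmod2$ be the nondegenerate quadratic form on $\Lambda/2\Lambda$. A nonzero coset contains a vector of norm $2$ if $\mathfrak q=1$, and one of norm $4$ if $\mathfrak q=0$. The $256\times256$ matrix $\bigl((-1)^{\mathfrak q(x+y)}\bigr)$ has orthogonal rows, so its operator norm is $16$. For $S\subset\Lambda/2\Lambda$ with $n$ elements, this gives
\begin{equation}\label{eq:pairs}
\#\{(x,y)\in S^2:\mathfrak q(x+y)=0\}\le\tfrac12(n^2+16n).
\end{equation}
By Proposition~\ref{prop:choices}(c), any two singular cosets satisfy $\mathfrak q(x+y)=0$. Hence $n_2\le16$.

\step{2}
For type $(2,3)$, put $\theta=K$ and let $S$ be the set of special cosets. For type $(2,4)$, put $\theta=\epsilon$ and let $S$ be the set of special or singular cosets. The nonzero section of $\theta^2$ defines a double cover $\pi\colon Y\to X$, with involution $\iota$. It is branched along $D$ in the first case and is \'etale in the second. The surface $Y$ is smooth unless $X$ has type $(2,3)$ and $D$ has a node. In that case $Y$ has one ordinary double point.

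We compute intersections on the minimal resolution of $Y$. Its canonical class is the pullback of $K+\theta$. It has $\chi(\OO)=2$, $p_g=1$ and $h^{1,1}=20$. The $\iota$-invariant part of $H^{1,1}$ contains the pullback of $H^{1,1}(X)$, and the exceptional curve if there is one. So the anti-invariant divisor classes span a space of dimension at most $\rho$, where $\rho=10$ if $Y$ is smooth and $\rho=9$ otherwise. This space is negative definite by the Hodge index theorem.

For $x\in S$, let $A$ be a nonexceptional bundle given by Proposition~\ref{prop:choices}, and take $0\ne\phi\colon A\to A\otimes K$. We claim that $A=\pi_*M$ for a line bundle $M$ on $Y$.

For type $(2,4)$, $\det\phi$ vanishes on $D'$. Since $A|_{D'}$ is stable, $\phi$ itself vanishes on $D'$. So for both types we may regard $\phi$ as a map $A\to A\otimes\theta$. Its trace is zero because $H^0(\theta)=0$, and its determinant is nonzero. After scaling, $\phi$ makes $A$ a module over $\pi_*\OO_Y$. The corresponding sheaf $M$ is Cohen--Macaulay of rank one, so it is invertible at smooth points. For type $(2,3)$, the map $\phi|_D\colon N\oplus N\tau\to N\tau\oplus N\tau^2$ is nonzero by \eqref{eq:restrict}, and hence has rank one at every point. By Nakayama's lemma, $M$ is invertible over $D$ as well.

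Put $\delta_x=M-\iota^*M$. This class does not change when $A$ is twisted by a line bundle.

\step{3}
Consider the positive semidefinite matrix $g_{xy}=-\frac12\delta_x\cdot\delta_y$, for $x,y\in S$. Its rank is at most $\rho$. Let $A=\pi_*M$ and $A'=\pi_*M'$ correspond to $x$ and $y$. The exact sequence
\[
0\to\iota^*M\otimes\pi^*\theta^{-1}\to\pi^*A\to M\to0
\]
gives $\chi(A,A')=\chi_1+\chi_2$, where
\begin{align*}
\chi_1&=\chi(M'-M)=2+\tfrac12(M'-M)^2,\\
\chi_2&=\chi(M'-\iota^*M+\pi^*\theta)=2+\tfrac12(M'-\iota^*M)^2.
\end{align*}
Here we used that $M$, $\iota^*M$ and $M'$ have the same intersection with $\pi^*K$. It follows that $g_{xy}=\chi_1-\chi_2$.

If $x=y$, then $\chi_1=2$ and $\chi_2=-1$, so $g_{xx}=3$. Suppose $x\ne y$. Neither of the two line bundles has $H^0$ or $H^2$, since pushing forward a nonzero section, after Serre duality if necessary, would contradict Lemma~\ref{lem:adjacent}. So $\chi_1,\chi_2\le0$, and \eqref{eq:same} gives
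\[
|g_{xy}|\le-\chi(A,A')=\tfrac12|v(A)-v(A')|^2-1.
\]
We may twist $A'$ so that $v(A)-v(A')$ is shortest in its coset. Thus $g_{xy}=0$ if $\mathfrak q(x+y)=1$, and $|g_{xy}|\le1$ otherwise.

Let $n=|S|$. Apply the Cauchy--Schwarz inequality to the eigenvalues of $(g_{xy})$, as in Welch's bound \cite{Welch}. Together with \eqref{eq:pairs}, it gives
\[
\frac{(3n)^2}{\rho}\le\sum_{x,y\in S}g_{xy}^2\le8n+\tfrac12(n^2+16n).
\]
Hence $n\le40$ if $\rho=10$, and $n\le32$ if $\rho=9$.

\step{4}
Give ordinary, special and singular vectors the weights $0$, $1$ and $m$. The average over $u\in\Lambda/2\Lambda$ of the total weight of $v_1+u,\ldots,v_9+u$ is $9(n_1+mn_2)/256$. It suffices to show that this is less than $m$.

For type $(2,3)$, either $D$ is smooth, so $n_2=0$ and $n_1\le40$, or $D$ has a node and $n_1\le32$. In both cases $n_1+3n_2\le80$, and $9\cdot80<3\cdot256$. For type $(2,4)$, we have $n_1+2n_2\le40+16$, and $9\cdot56<2\cdot256$.
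\end{proof}

\section{Exceptional vector bundles of rank three on surfaces of type $(2,3)$}\label{sec:three}

Let $X$ have type $(2,3)$, with multiple fibers $3D$ over $t\in\PP^1$ and $2D'$ over $t'\in\PP^1$. This section proves the following result.

\begin{proposition}\label{prop:rankthree}
There are three numerical classes $b_1,b_2,b_3$ of rank three and degree one such that the vectors $v(b_j)$ are pairwise adjacent and each class contains at least four exceptional extremal bundles.
\end{proposition}

\subsection{An auxiliary rational surface}
Let $Z\to\PP^1$ be the relatively minimal elliptic surface with generic fiber $\Pic^2(X_\eta)$. This is a torsor under the Jacobian of $X_\eta$, and its class is twice that of $X_\eta$. The fiber of a torsor has Kodaira type $\mu T$, where $T$ is the type of the Jacobian and $\mu$ is the order of the local class \cite[Theorem~6.6]{LLR}. So the fibers of $Z$ are irreducible, $\chi(\OO_Z)=1$, and the only multiple fiber is a triple fiber over $t$. The fiber $G$ over $t'$ is smooth or has one node.

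By the canonical bundle formula, the support of the triple fiber is anticanonical, and $G\sim-3K_Z$. Hence $Z$ is rational with $K_Z^2=0$, and all its negative curves are $(-1)$-curves. It is therefore the blow-up of $\PP^2$ at nine distinct points $p_1,\ldots,p_9$, no three of them collinear.

A $(-1)$-curve $\Gamma\subset Z$ has degree three over $\PP^1$ and is totally ramified over $t$. We call it \emph{transversal} if it meets $G$ in three distinct points.

\begin{lemma}\label{lem:triangle}
There are three pairwise disjoint transversal $(-1)$-curves on $Z$.
\end{lemma}

\begin{proof}
Let $\Gamma_i$ be the exceptional curve over $p_i$, and $\Gamma_{ij}$ the proper transform of the line through $p_i$ and $p_j$. Projection from $p_i$ is a conic bundle with eight singular fibers $\Gamma_j+\Gamma_{ij}$, $j\ne i$. It has degree six on $G$.

If $G$ is smooth, the ramification divisor on $G$ has degree $12$, and each nontransversal component of a singular fiber contributes at least one to it. If $G$ has a node, the ramification divisor on its normalization has degree $10$, and at most two components pass through the node. In both cases, at least four of the sixteen components are transversal.

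Suppose the lemma fails. Then in each of these conic bundles the transversal components lie in at most two fibers, so they fill exactly two fibers. Thus $\Gamma_j$ is transversal if and only if $\Gamma_{ij}$ is, and by symmetry if and only if $\Gamma_i$ is. So all sixteen components are transversal, or none is. This is a contradiction.
\end{proof}

\subsection{The bundles}
Let $\Gamma$ be a transversal $(-1)$-curve, let $X_\Gamma$ be the normalization of $X\times_{\PP^1}\Gamma$, and let $\pi\colon X_\Gamma\to X$ be the projection. It is finite of degree three, and \'etale near $D$ and $D'$. The curve $\pi^*D$ is a nonmultiple fiber of $X_\Gamma\to\Gamma$. It is smooth or is a cycle of three rational curves. Also $\pi^*D'=D'_1+D'_2+D'_3$, where the $2D'_i$ are fibers.

Put $U=\PP^1\setminus\{t,t'\}$. The compactified Jacobian of $X_U/U$, which parametrizes torsion-free sheaves of rank one with $\chi=2$ on the fibers, is \'etale locally isomorphic to $X_U$ \cite[\S8]{AK}. It is therefore equal to $Z_U$. Since the Brauer group of the curve $\Gamma_U$ vanishes, the inclusion $\Gamma_U\subset Z_U$ is induced by a flat family $M$ on $X_U\times_U\Gamma_U$. This fiber product has only isolated hypersurface singularities, so it is an open subset of $X_\Gamma$.

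Extend $M$ as a line bundle across the remaining fibers. If $\pi^*D$ is a cycle, twist by its components so that the multidegree of $M$ on it is a permutation of $(1,1,0)$. This is possible because the three permutations represent the three classes of multidegrees of total degree two modulo such twists. Set
\[
B_\Gamma=\pi_*M.
\]
The sheaf $M$ is Cohen--Macaulay, so $B_\Gamma$ is locally free of rank three. On the geometric generic fiber, it is the sum of three distinct line bundles of degree two. Hence $d(B_\Gamma)=1$, and $(B_\Gamma)_\eta$ is semistable with endomorphism algebra $\C(\Gamma)$. As $d$ takes integer values, $B_\Gamma$ is generically stable.

\begin{lemma}\label{lem:disjoint}
If $\Gamma,\Gamma'$ are disjoint transversal $(-1)$-curves, then $\chi(B_\Gamma,B_{\Gamma'})=0$.
\end{lemma}

\begin{proof}
We show that $Rf_*\mathcal H=0$, where $\mathcal H=B_\Gamma^\vee\otimes B_{\Gamma'}$. For $s\in U$, the restriction of $B_\Gamma$ to $X_s$ is filtered by the stable sheaves parametrized by $\Gamma\cap Z_s$. None of them occurs for $\Gamma'$. So $\mathcal H|_{X_s}$ has no sections. It has $\chi=0$, hence no cohomology.

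Now let $s$ be $t$ or $t'$. Let $\Delta$ be the spectrum of the completed local ring at $s$, and let $\tilde\Delta\to\Delta$ be the cyclic cover of degree $3$ or $2$ respectively. The normalized base change $\tilde X$ is \'etale over $X_\Delta$, and its central fiber $C$ is reduced. On $\tilde X$, both bundles split into three line bundles. Since $\mathcal H$ is a summand of the direct image of its pullback, it suffices to prove that $N|_C$ has no cohomology, where $N=M_1^{-1}\otimes M_2$ for summands $M_1$ of the first bundle and $M_2$ of the second.

Over $t'$, the summands are pulled back from $X_\Delta$, so $N|_C$ has multidegree zero. Over $t$, its multidegree is zero or a permutation of $(1,-1,0)$. In all cases, $N|_C$ has no cohomology unless it is trivial.

Suppose it is trivial. Let $\tilde Z$ be the relatively minimal model of $Z\times_{\PP^1}\tilde\Delta$. There is a morphism $\tilde Z\to Z$. Indeed, over $t$ the surface $\tilde Z$ is an \'etale cover of $Z_\Delta$, and over $t'$ it is the minimal resolution of the fiber product. The line bundles $M_1,M_2$ define sections of $\tilde Z$ lying over $\Gamma,\Gamma'$, which differ by translation by $N$. The group $\Pic^0(\tilde X/\tilde\Delta)$ is the identity component of the N\'eron model \cite[Theorem~9.5/4]{BLR}, and $N$ specializes to its origin. So the two sections meet, contradicting $\Gamma\cap\Gamma'=\emptyset$.
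\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rankthree}]
Let $b_1,b_2,b_3$ be the classes of the bundles attached to the curves of Lemma~\ref{lem:triangle}. The integers $\chi_j=\chi(b_j,b_j)$ are odd and at most $1$ by Lemma~\ref{lem:bogomolov}. By Lemma~\ref{lem:disjoint} and \eqref{eq:same},
\[
\chi_i+\chi_j=|v(b_i)-v(b_j)|^2\qquad(i\ne j).
\]
If, say, $\chi_3<0$, then $\chi_1=\chi_2=1$ and $v(b_1)=v(b_3)=v(b_2)$. This contradicts the equation for $(i,j)=(1,2)$. So the three bundles are extremal, and their vectors are pairwise adjacent.

Fix one of the curves $\Gamma$, and consider the direct images of
\[
M,\qquad M(D'_1-D'_2),\qquad M(D'_1-D'_3),\qquad M(D'_2-D'_3).
\]
Both $\pi_*M$ and $\pi_*M(D'_i-D'_j)$ lie in $\pi_*M(D'_i)$, with quotients which are line bundles of degree one on $D'$. So the four bundles have the same numerical class. They agree on $X_\eta$, hence all are extremal.

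An isomorphism between two of them would be multiplication by a function in $\C(\Gamma)$ with odd order along some $D'_i$. No such function exists, because $2D'_i$ is a fiber over $\Gamma$.

Finally, let $B$ be one of the four bundles. A nonzero map $B\to B\otimes K$ would be multiplication by a function $h\in\C(\Gamma)$ such that
\[
\operatorname{div}(h)+\pi^*(-F+2D+D')\ge0\qquad\text{on }X_\Gamma.
\]
On $\Gamma$, the function $h$ vanishes at the three points corresponding to $F$. Its only possible pole is at the point over $t$, and has order at most two. This is impossible, so $B$ is exceptional.
\end{proof}

\section{Exceptional collections of maximal length}\label{sec:collection}

\subsection{Construction of the collection}
We use a numerical pattern with only two slopes. It was suggested by the toric systems of Hille and Perling \cite{HP}. Let $[i\le3j]$ be $1$ if $i\le3j$ and $0$ otherwise.

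\begin{definition}
A \emph{frame} consists of pairwise adjacent vectors $v_1,\ldots,v_9\in\Lambda$ and pairwise adjacent vectors $w_1,w_2,w_3\in\Lambda$ such that
\[
\langle v_i,w_j\rangle=[i\le3j]+\alpha_i+\beta_j
\]
for some integers $\alpha_i,\beta_j$.
\end{definition}

A frame remains a frame if all the $v_i$, or all the $w_j$, are translated by the same vector.

\begin{lemma}\label{lem:frame}
Frames exist, and any pairwise adjacent $w_1,w_2,w_3$ belong to a frame.
\end{lemma}

\begin{proof}
Realize $E_8$ as the set of vectors in $\frac13\Z^9$ whose coordinates have sum zero and integral differences. With the standard basis $\mathbf e_1,\ldots,\mathbf e_9$, put
\[
v_i=\mathbf e_i-\mathbf e_9,\qquad w_j=\sum_{k\le3j}\mathbf e_k-\frac j3\sum_{k\le9}\mathbf e_k.
\]
Then $\langle v_i,w_j\rangle=[i\le3j]-[9\le3j]$, and these vectors form a frame. The second claim follows because the Weyl group of $E_8$ is transitive on ordered pairs of roots with inner product $1$.
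\end{proof}

\begin{proposition}\label{prop:reduction}
Let $A_1,\ldots,A_9$ and $B_1,B_2,B_3$ be exceptional extremal bundles. Suppose that the $A_i$ have rank and degree $(r,d)$, that the $B_j$ have rank and degree $(r',d')$, and that $r'd-rd'=1$. If the vectors $v(A_i)$, $v(B_j)$ form a frame and no $B_j$ is linked to any $A_i$, then, after twisting each bundle by a suitable power of $K$,
\begin{equation}\label{eq:collection}
A_1,A_2,A_3,B_1,\ A_4,A_5,A_6,B_2,\ A_7,A_8,A_9,B_3
\end{equation}
is an exceptional collection.
\end{proposition}

\begin{proof}
Apply \eqref{eq:zero} to $[B_j]-[B_1]$ and $[A_i]-[A_1]$. It shows that $\chi(B_j,A_i)=[i\le3j]+\alpha'_i+\beta'_j$ for some integers $\alpha'_i,\beta'_j$. By \eqref{eq:skew}, twisting $A_i$ by $K$ raises $\alpha'_i$ by one, and twisting $B_j$ lowers $\beta'_j$ by one. So we can arrange that
\begin{equation}\label{eq:normal}
\chi(B_j,A_i)=[i\le3j]-1.
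\end{equation}
If $i\le3j$, then $\chi(B_j,A_i)=0$. The pair is not linked, so $\Ext^\bullet(B_j,A_i)=0$. If $i>3j$, the same argument gives $\Ext^\bullet(B_j,A_i\otimes K)=0$, and so $\Ext^\bullet(A_i,B_j)=0$ by Serre duality. The remaining vanishings follow from Lemma~\ref{lem:adjacent}.
\end{proof}

\begin{theorem}\label{thm:collection}
Every unnodal Dolgachev surface of a type listed in \eqref{eq:types} has an exceptional collection \eqref{eq:collection} of vector bundles, with the ranks given in Theorem~\ref{thm:main}.
\end{theorem}

\begin{proof}
For each type we find bundles satisfying the hypotheses of Proposition~\ref{prop:reduction}.

\step{1} \emph{Type $(2,3)$.}
Take $b_1,b_2,b_3$ from Proposition~\ref{prop:rankthree}, with four candidates for $B_j$ in each class $b_j$. By Lemma~\ref{lem:frame} and Proposition~\ref{prop:translate}, the vectors $v(b_j)$ belong to a frame in which $k\le2$ of the $v_i$ are special and the others are ordinary. By Proposition~\ref{prop:choices}, we may fix an exceptional bundle $A_i$ for each special $v_i$, and three candidates for $A_i$ in one numerical class for each ordinary $v_i$.

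By Proposition~\ref{prop:unique}(b), for each $(i,j)$ at most one pair of candidates is linked. Discard the candidates for $B_j$ which are linked to one of the $k$ fixed bundles. At least $(4-k)^3$ triples $(B_1,B_2,B_3)$ remain.

Let $v_i$ be ordinary. A triple can exclude all three candidates for $A_i$ only if each $B_j$ belongs to the unique linked pair for $(i,j)$. So at most one triple does this. For $k=0,1,2$ we have
\[
9-k<(4-k)^3.
\]
Hence some triple leaves an unlinked candidate for every $A_i$.

\step{2} \emph{Type $(2,4)$.}
Choose a frame in which at most one $v_i$ is special and the others are ordinary. There are two line bundles of class $w_j$, differing by $\epsilon$.

If $v_i$ is special, fix an exceptional extremal bundle $A_i$ of rank two with this vector. It is not linked to both line bundles of class $w_j$. Otherwise Proposition~\ref{prop:unique}(a) would give $A_i\simeq A_i\otimes\epsilon\subset A_i\otimes K$, contradicting exceptionality. Choose each $B_j$ of class $w_j$ so that it is not linked to this bundle. If no $v_i$ is special, choose the $B_j$ arbitrarily.

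For ordinary $v_i$, there are four candidates for $A_i$ in one numerical class. Each $B_j$ excludes at most one by Proposition~\ref{prop:unique}(a), so one remains.

\step{3} \emph{Types $(3,3)$ and $(2,2,2)$.}
Take any frame. We choose $A_i$ and $B_j$ among the line bundles of classes $e+v_i$ and $w_j$. Each has $|\Tors X|$ candidates. Let $E_{ij}$ be the unique class of square $-1$ in $e+v_i-w_j+\Z K$. Once $B_j$ is chosen, each effective divisor in $E_{ij}$ excludes one candidate for $A_i$, and no other candidate is linked to $B_j$. By adjacency,
\[
E_{ij}\cdot E_{ij'}=E_{ij}\cdot E_{i'j}=0\qquad(i\ne i',\ j\ne j').
\]

Suppose $E_{ij}\equiv C+K$ is rational, and let $j'\ne j$. Then $C\cdot E_{ij'}=-1$, so $C$ would be the horizontal component of any effective divisor in $E_{ij'}$. This is impossible, since $v(E_{ij'})\ne v(C)$. By Lemma~\ref{lem:curves}, a candidate for $A_i$ therefore remains.

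If none of $E_{i1},E_{i2},E_{i3}$ is rational, each $B_j$ excludes at most one candidate for $A_i$. This finishes type $(2,2,2)$, where there are four candidates.

For type $(3,3)$, all candidates for $A_i$ can be excluded only if $E_{i1},E_{i2},E_{i3}$ are all elliptic. By Lemma~\ref{lem:five}, applied to the curves in the classes $E_{i1}$, there are at most four such indices $i$. For each of them, exactly $6$ of the $27$ triples $(B_1,B_2,B_3)$ exclude three distinct candidates. Since $4\cdot6<27$, a suitable triple exists.
\end{proof}

\begin{remark}
Suppose that $X$ contains no integral curve $C$ with $K\cdot C=1$ and $C^2<0$. By Lemma~\ref{lem:curves}, no line bundles of degrees $0$ and $1$ are linked. Every frame then gives an exceptional collection of twelve line bundles, for all four types.
\end{remark}

\subsection{Incompleteness of the collection}
Let $\mathcal A$ be the right orthogonal of the collection in Theorem~\ref{thm:collection}. As in \cite{CL}, we detect $\mathcal A$ by Kuznetsov's pseudoheight. Write $\mathrm e(P,Q)=\inf\{k:\Ext^k(P,Q)\ne0\}$. The pseudoheight of an exceptional collection $P_1,\ldots,P_n$ on $X$ is
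\[
h=\min_{a_0<\cdots<a_p}\Bigl(\sum_{i=1}^p\mathrm e(P_{a_{i-1}},P_{a_i})+\mathrm e(P_{a_p},P_{a_0}\otimes K^{-1})+2-p\Bigr).
\]
By \cite[Corollary~4.6]{Kuznetsov}, the orthogonal complement has the same Hochschild cohomology as $X$ in degrees at most $h-2$.

\begin{corollary}\label{cor:phantom}
We have $\HH_\bullet(\mathcal A)=0$, $K_0(\mathcal A)\simeq\Tors X$, and $\mathcal A\ne0$.
\end{corollary}

\begin{proof}
The Hochschild homology of $X$ has total dimension $12$. By Bloch, Kas and Lieberman \cite{BKL}, $\mathrm{CH}_0(X)\simeq\Z$. Hence rank, determinant and Euler characteristic give
\[
K_0(X)\simeq\Z\oplus\Pic X\oplus\Z\simeq\Z^{12}\oplus\Tors X.
\]
Both invariants are additive in semiorthogonal decompositions, which proves the first two claims. In particular, $\mathcal A\ne0$ if $X$ does not have type $(2,3)$.

For type $(2,3)$, there are no nonzero homomorphisms between distinct members of the collection. For members of the same rank this is Lemma~\ref{lem:adjacent}. Generic stability gives $\Hom(A_i,B_j)=0$. Finally, $\Hom(B_j,A_i)=0$ by exceptionality if $i\le3j$, and by \eqref{eq:normal} and Lemma~\ref{lem:maps} if $i>3j$. So $h\ge2$, and $\HH^0(\mathcal A)\simeq\HH^0(X)=\C$.
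\end{proof}

\end{document}
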